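# A short self-contained existence proof for the Laurençot–Walker MEMS evolution model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker proved the existence of weak solutions to a fourth-order parabolic obstacle problem for an elastic plate above a dielectric layer. Their proof rests on a long companion paper about the regularity, continuity and shape derivative of a transmission problem whose interface may touch the boundary. We give a short proof of the full theorem, including all of this elliptic theory, from textbook facts. One change of variable gives the regularity, with or without contact. One Green formula gives both the continuity of the force and the shape derivative. The growth conditions on the boundary data are not needed.

## 1. Introduction

### The model

Fix $L,H,d,V,\beta>0$ and $\tau,a\ge0$. Put $D=(-L,L)$ and $z_0=-H-d$. We write $\|\cdot\|_r$ for the norm of $L^r(D)$, $(f,k)=\int_Dfk\,dx$, and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-2}(D)$ with $H_0^2(D)$. The admissible deflections of the plate, and the region below the plate, are
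$$K=\{v\in H_0^2(D):v\ge-H\},\qquad \Omega(v)=\{(x,z):x\in D,\ z_0<z<v(x)\}.$$

In the layer $\Omega_1=D\times(z_0,-H)$ the permittivity $\sigma$ equals a function $\sigma_1\in C^2(\overline\Omega_1)$ that is positive on $\overline\Omega_1$. For $z>-H$ it equals a constant $\sigma_2>0$.

The boundary data come from a function $h(x,z,w)$ on $\bar D\times[z_0,\infty)\times[-H,\infty)$. It equals a $C^2$ function $h_1$ for $z\le-H$ and a $C^2$ function $h_2$ for $z\ge-H$, and
$$h_1=h_2\ \text{ and }\ \sigma_1\partial_zh_1=\sigma_2\partial_zh_2\ \text{ at }z=-H,\qquad h(x,z_0,w)=0,\qquad h(x,w,w)=V.\tag{1}$$

For $v\in K$ let $h_v(x,z)=h(x,z,v(x))$. The potential $\psi_v$ is the unique weak solution in $h_v+H_0^1(\Omega(v))$ of $\operatorname{div}(\sigma\nabla\psi)=0$. Equivalently, it minimizes $\int\sigma|\nabla\psi|^2$ in that class. The energy on $K$ is $E=E_m+E_e$, where
$$E_m(v)=\frac\beta2\|v''\|_2^2+\frac\tau2\|v'\|_2^2+\frac a4\|v'\|_2^4,\qquad E_e(v)=-\frac12\int_{\Omega(v)}\sigma|\nabla\psi_v|^2.$$
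The functional $E_m$ is convex and $C^1$ on $H_0^2(D)$, with $E_m'(v)=\beta\partial_x^4v-(\tau+a\|v'\|_2^2)v''$.

The electrostatic force is
$$g(v)(x)=\begin{cases}\dfrac{\sigma_2}{2}\,\big(1+v'(x)^2\big)\,\big(\partial_z\psi_v(x,v(x))\big)^2&\text{if }v(x)>-H,\\[2mm]\dfrac{\sigma_1(x,-H)^2}{2\sigma_2}\,\big(\partial_z\psi_v(x,-H)\big)^2&\text{if }v(x)=-H.\end{cases}\tag{2}$$
The traces are taken from below. Their existence is proved in Section 3.

**Theorem.** *For every $u_0\in K$ there is a function*
$$u\in C([0,\infty);H^1(D))\cap L^\infty(0,\infty;H_0^2(D))\quad\text{with}\quad\partial_tu\in L^2(0,\infty;L^2(D))$$
*such that $u(0)=u_0$, $u(t)\in K$ for all $t\ge 0$, and the following hold.*

*(i) The function $\zeta:=-\partial_tu-E_m'(u)-g(u)$ belongs to $L^2_{\rm loc}([0,\infty);H^{-2}(D))$, and*
$$(u(t)-u_0,\varphi)=-\int_0^t\langle E_m'(u)+g(u)+\zeta,\varphi\rangle\,ds\qquad\text{for all }t>0,\ \varphi\in H_0^2(D).$$

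*(ii) For a.e. $t$ we have $\zeta(t)\in\partial\mathbb I_K(u(t))$, that is, $\langle\zeta(t),w-u(t)\rangle\le0$ for all $w\in K$.*

*(iii) For all $t>0$,*
$$\frac12\int_0^t\|\partial_tu\|_2^2\,ds+E(u(t))\le E(u_0).$$

This contains the main theorem of Laurençot and Walker [1, Theorem 1.2]. They assume in addition that $h\ge0$ and that $\nabla h$ satisfies growth conditions, and their bounds on $u$ and $\partial_tu$ are local in time.

### The known proof

The only earlier proof I know is that of [1]. It uses the implicit Euler scheme and imports three facts from the companion paper [2]: the piecewise $H^2$-regularity of $\psi_v$, the continuity of $E_e$ and $g$, and the identification of $g$ as a directional derivative of $E_e$.

These facts carry the difficulty, because the gap $\{-H<z<v(x)\}$ has cusps, and possibly infinitely many components, when the plate touches the layer. Their proof in [2] has five stages:

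1. Lemrabet's regularity theorem for transmission problems is applied to smoother plates without contact.
2. Estimates independent of the gap width are derived, in coordinates that degenerate at contact.
3. Plates with contact are reached by approximation and $\Gamma$-convergence.
4. The limits of the traces are identified, separately on and off the contact set.
5. The shape derivative is computed without contact by transport to a fixed domain, and then extended by another approximation.

The paper [2] also allows non-constant potentials on the plates, which the Theorem does not involve. The later paper [4] follows the same approach to regularity in a related geometry.

In [1] the energy is not shown to be bounded below, so a restriction on the time step and a discrete Gronwall lemma are needed. A lower bound was obtained later in [3], using [2], a penalization and a fourth-order comparison principle.

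### What is new

The contribution is a simpler proof, which uses no result of [1–4]. Three lemmas replace all the steps just listed.

- **Lemma 1** shows by a truncation that $E$ is coercive. This removes the growth conditions, the step restriction and the Gronwall argument.
- **Lemma 2** replaces stages 1–3. We take the normalized integral $\int dz/\sigma$ as vertical coordinate. It removes the transmission condition and does not degenerate at contact.
- **Lemma 3** replaces stages 4–5. We write Green's formula for two plates, in both orders. The sum gives the continuity of $g$, and the difference gives the derivative of $E_e$.

The elliptic arguments treat all $v\in K$ at once, without approximating the plate. The tools are basic Sobolev calculus on Lipschitz domains, sine series, the Fredholm alternative and the Arzelà–Ascoli theorem.

Several underlying ideas are classical. Babuška, Caloz and Osborn [5] used the variable $\int dz/\sigma$ to put equations for layered media into non-divergence form. The $H^2$ estimate for such equations goes back to Bernstein, Cordes and Talenti (see [6] and [7, §1.2]); we reproduce its short proof. Comparing two domains by Green's formula goes back to Hadamard. The time discretization is the method of minimizing movements [8], as in [1].

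### Conventions

Let $K_M=\{v\in K:\|v''\|_2\le M\}$, with the metric of $L^2(D)$. This set is convex. Since $H^2(D)$ embeds compactly in $C^1(\bar D)$, it is compact, and convergence in $K_M$ implies convergence in $C^1(\bar D)$ and weak convergence in $H^2(D)$.

Constants $C$, and those implicit in $O(\cdot)$, depend only on $M$ and the data of the model. Constants $c$ depend only on the data.

Recall that a function in $H^1(\Omega(v))$ is absolutely continuous on almost every vertical segment. Its trace at $(x,v(x))$ is, for a.e. $x$, its limit along that segment.

## 2. Coercivity

**Lemma 1.** *For all $v\in K$ we have $0\le-E_e(v)\le c(1+\|v''\|_2)$. Hence $E$ is bounded below on $K$, and each sublevel set of $E$ lies in some $K_M$.*

*Proof.* Let $m=\min\{v,0\}$ and
$$\theta(x,z)=h\big(x,\min\{z,m(x)\},m(x)\big).$$
This involves $h$ only on the compact set $\bar D\times[z_0,0]\times[-H,0]$, where $h$ is Lipschitz. So $\theta$ is Lipschitz and $|\nabla\theta|\le c(1+|m'|)$.

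By (1), $\theta=V$ for $z\ge m(x)$, in particular for $z\ge0$ and on the graph of $v$. Also $\theta=h_v$ on the bottom and the sides of $\Omega(v)$, since $m(\pm L)=v(\pm L)=0$. Thus $\theta$ competes with $\psi_v$, and $-E_e(v)\le c(1+\|m'\|_2^2)$. Finally,
$$\|m'\|_2^2=(m',v')=-(m,v'')\le H\sqrt{2L}\,\|v''\|_2 .$$
The remaining assertions follow from $E_m(v)\ge\frac\beta2\|v''\|_2^2$. ∎

## 3. Regularity of the potential

**Lemma 2.** *Let $v\in K_M$. Then $\partial_x\psi_v$ and $q_v:=\sigma\partial_z\psi_v$ belong to $H^1(\Omega(v))$, with norms at most $C$. The trace $p_v(x):=q_v(x,v(x))$ satisfies*
$$\|p_v\|_4\le C,\qquad\sigma_2\,(\partial_x\psi_v)(x,v(x))=-v'(x)\,p_v(x)\quad\text{for a.e. }x.\tag{3}$$

*Proof.* **Step 1: the coordinate.** Put
$$R(x,z)=\int_{z_0}^z\frac{ds}{\sigma(x,s)},\qquad\rho(x)=R(x,v(x)),\qquad\eta(x,z)=\frac{R(x,z)}{\rho(x)},\qquad\omega(x)=1+|v''(x)|.$$
Both $R$ and $R_x=\int_{z_0}^{\min\{z,-H\}}\partial_x(1/\sigma_1)\,ds$ are Lipschitz. The key point is that, since $v\ge-H$,
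$$\rho(x)=R(x,-H)+\frac{v(x)+H}{\sigma_2}$$
whether or not there is contact. Here $R(\cdot,-H)$ is positive and $C^2$ on $\bar D$. So $\rho\in H^2(D)$, with $1/C\le\rho\le C$, $|\rho'|\le C$ and $|\rho''|\le C\omega$.

It follows that, on the rectangle $D\times(z_0,\max v)$, the function $\eta_x=R_x/\rho-R\rho'/\rho^2$ is in $H^1$ and is continuous up to the boundary. Moreover
$$|\eta_x|\le C,\qquad|\nabla\eta_x|\le C\omega,\qquad\frac1C\le\eta_z=\frac1{\sigma\rho}\le C.\tag{4}$$
Therefore $T(x,z)=(x,\eta(x,z))$ is a bi-Lipschitz map, with constants at most $C$, from $\Omega(v)$ onto $Q=D\times(0,1)$. Composition with $T$ preserves $L^2$, $H^1$, $H_0^1$ and traces. We denote points of $Q$ by $(x,y)$.

To control the weight $\omega$, apply the inequality $\|k\|_\infty^2\le c\|k\|_2\|k\|_{H^1(D)}$ on horizontal lines. For $f\in H^1(Q)$ this gives
$$\|\omega f\|_{L^2(Q)}^2\le\|\omega\|_2^2\int_0^1\|f(\cdot,y)\|_\infty^2\,dy\le C\|f\|_{L^2(Q)}\|f\|_{H^1(Q)}.\tag{5}$$

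**Step 2: the transformed equation.** Let $\Phi\in H^2(Q)$ be arbitrary and put $\psi=\Phi\circ T$. We omit compositions with $T$ and $T^{-1}$ from the formulas. Then
$$\psi_x=\Phi_x+\eta_x\Phi_y,\qquad\sigma\psi_z=\Phi_y/\rho.\tag{6}$$
By (4) and (5), both functions belong to $H^1(\Omega(v))$, with norms at most $C\|\Phi\|_{H^2(Q)}$.

The coefficient $\sigma$ is Lipschitz in $x$, uniformly in $z$. So, as distributions on all of $\Omega(v)$,
$$\partial_x(\sigma\psi_x)=\sigma\psi_{xx}+\sigma_x\psi_x,\qquad\partial_z(\sigma\psi_z)=\eta_z\Phi_{yy}/\rho=\sigma\eta_z^2\Phi_{yy}.$$
Hence $\operatorname{div}(\sigma\nabla\psi)=\sigma\,\mathcal L\Phi$, where
$$\mathcal L\Phi=A:\nabla^2\Phi+b\cdot\nabla\Phi,\qquad A=\begin{pmatrix}1&\eta_x\\ \eta_x&\eta_x^2+\eta_z^2\end{pmatrix},\qquad b=\Big(\frac{\sigma_x}\sigma,\ \eta_{xx}+\frac{\sigma_x}\sigma\eta_x\Big).$$
We use the Frobenius product and norm for matrices. By (4), $1\le|A|\le C$, $\det A=\eta_z^2\ge1/C$ and $|b|\le C\omega$.

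**Step 3: $\mathcal L$ is an isomorphism from $X=H^2(Q)\cap H_0^1(Q)$ onto $L^2(Q)$.** Let $\phi$ be a finite linear combination of the functions $\sin\frac{j\pi(x+L)}{2L}\,\sin k\pi y$ with $j,k\ge1$. Orthogonality gives
$$\|\nabla^2\phi\|_{L^2(Q)}=\|\Delta\phi\|_{L^2(Q)},\qquad\|\phi\|_{H^2(Q)}\le c\|\Delta\phi\|_{L^2(Q)}.$$
The Laplacians of these $\phi$ are dense in $L^2(Q)$, and $\Delta$ is injective on $H_0^1(Q)$. So $\Delta:X\to L^2(Q)$ is an isomorphism, and both relations hold on all of $X$.

Let $\gamma=\operatorname{tr}A/|A|^2$, so that $1/C\le\gamma\le C$. Since $(\operatorname{tr}A)^2=|A|^2+2\det A$,
$$|I-\gamma A|^2=2-\frac{(\operatorname{tr}A)^2}{|A|^2}=1-\frac{2\det A}{|A|^2}\le\kappa^2$$
for some $\kappa\in(0,1)$ depending only on $M$ and the data. Thus
$$\|\Delta\phi-\gamma A:\nabla^2\phi\|_{L^2(Q)}\le\kappa\|\Delta\phi\|_{L^2(Q)}\qquad(\phi\in X).$$
By the Neumann series, $\phi\mapsto\gamma A:\nabla^2\phi$ is an isomorphism $X\to L^2(Q)$. Hence so is $\phi\mapsto A:\nabla^2\phi$, and
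$$\|\phi\|_{H^2(Q)}\le C\|A:\nabla^2\phi\|_{L^2(Q)}\qquad(\phi\in X).\tag{7}$$

By (5) and Rellich's theorem, $\phi\mapsto b\cdot\nabla\phi$ is compact from $X$ to $L^2(Q)$. If $\phi\in X$ and $\mathcal L\phi=0$, then $\psi=\phi\circ T\in H_0^1(\Omega(v))$ solves $\operatorname{div}(\sigma\nabla\psi)=0$, so $\phi=0$. The Fredholm alternative now proves the claim.

**Step 4: the boundary data.** Define $k_\pm$ on $[0,1]$ by
$$k_\pm(\eta(\pm L,z))=h(\pm L,z,0)\qquad(z_0\le z\le0).$$
These functions do not depend on $v$, because $v(\pm L)=0$. They satisfy $k_\pm(0)=0$, $k_\pm(1)=V$ and
$$k_\pm'(\eta(\pm L,z))=\rho(\pm L)\,\sigma(\pm L,z)\,\partial_zh(\pm L,z,0).$$
The right side is piecewise $C^1$ in $z$, and it is continuous by (1). So $k_\pm'$ is Lipschitz. Therefore
$$\Theta(x,y)=\frac{L-x}{2L}\,k_-(y)+\frac{L+x}{2L}\,k_+(y)$$
is a fixed element of $H^2(Q)$, and $\Theta\circ T=h_v$ on $\partial\Omega(v)$.

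By Step 3 there is $\Phi\in\Theta+X$ with $\mathcal L\Phi=0$. By Step 2 and the uniqueness of weak solutions, $\psi_v=\Phi\circ T$.

**Step 5: the estimates.** Lemma 1 gives $\|\nabla\Phi\|_{L^2(Q)}\le C$. Apply (7) to $\Phi-\Theta$, and then use (5):
$$\|\Phi\|_{H^2(Q)}\le C+C\|b\cdot\nabla\Phi\|_{L^2(Q)}\le C+C\|\Phi\|_{H^2(Q)}^{1/2}.$$
So $\|\Phi\|_{H^2(Q)}\le C$, and Step 2 gives the asserted $H^1$ bounds.

By (6), $p_v=\Phi_y(\cdot,1)/\rho$. The trace embedding $H^1(Q)\to L^4(\partial Q)$ gives $\|p_v\|_4\le C$. Finally, $\Phi(\cdot,1)=V$ implies $\Phi_x(\cdot,1)=0$, while
$$\eta_x(x,v(x))=\frac{R_x(x,-H)-\rho'(x)}{\rho(x)}=-\frac{v'(x)}{\sigma_2\,\rho(x)}.$$
Inserting this in (6) completes the proof of (3). ∎

In particular $\psi_v$ is $H^2$ on each side of $z=-H$, and the traces in (2) exist. Where $v=-H$, the function $v$ has an interior minimum, so $v'=0$. Both cases of (2) therefore reduce to one formula:
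$$g(v)=\frac{(1+v'^2)\,p_v^2}{2\sigma_2},\qquad\text{and so}\qquad\|g(v)\|_2\le C\quad(v\in K_M).\tag{8}$$

## 4. The force is the derivative of the energy

**Lemma 3.** *Let $v,w\in K_M$ and $\varepsilon=\|v-w\|_{C^1(\bar D)}$. Then*
$$\|g(v)-g(w)\|_1\le C\varepsilon^{1/4},\qquad\big|E_e(w)-E_e(v)-(g(v),w-v)\big|\le C\varepsilon^{5/4}.$$

*Proof.* We may assume $\varepsilon>0$, and we note that $\varepsilon\le C$. Extend $\psi_v$ and $\psi_w$ by the constant $V$ to $S=D\times(z_0,\infty)$. The extensions have the same boundary values, so $\theta=\psi_v-\psi_w\in H_0^1(S)$. Define
$$B(v,w)=\int_S\sigma\nabla\psi_v\cdot\nabla(\psi_v-\psi_w).$$
Then
$$B(v,w)+B(w,v)=\int_S\sigma|\nabla\theta|^2,\qquad B(v,w)-B(w,v)=2\big(E_e(w)-E_e(v)\big).\tag{9}$$

**Green's formula.** By Lemma 2 and the equation for $\psi_v$, we have a.e. in $\Omega(v)$
$$\sigma\nabla\psi_v\cdot\nabla\theta=\operatorname{div}\big(\sigma_2\,\theta\,\partial_x\psi_v,\ \theta\,q_v\big)+\mathbf 1_{\Omega_1}\,\partial_x\big((\sigma_1-\sigma_2)\,\theta\,\partial_x\psi_v\big).$$
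The last term has integral zero over the rectangle $\Omega_1$, since $\theta=0$ at $x=\pm L$. The vector field in the first term lies in $W^{1,1}(\Omega(v))$ and vanishes on the bottom and the sides. The divergence theorem and (3) give
$$B(v,w)=\int_D(1+v'^2)\,p_v(x)\,\theta(x,v(x))\,dx.\tag{10}$$
Since $\sigma=\sigma_2$ above the graph of $v$, for a.e. $x$ we have
$$\theta(x,v(x))=V-\psi_w(x,v(x))=\frac1{\sigma_2}\int_{v(x)}^{\max\{v(x),w(x)\}}q_w(x,z)\,dz.\tag{11}$$

Let $N_w(x)=\|\partial_zq_w(x,\cdot)\|_{L^2(z_0,w(x))}$. Then $\|N_w\|_2\le C$ by Lemma 2, and the Cauchy–Schwarz inequality gives
$$|q_w(x,z)-p_w(x)|\le N_w(x)\sqrt{w(x)-z}\qquad(z_0<z<w(x)).\tag{12}$$
So replacing $q_w(x,z)$ by $p_w(x)$ in (11) causes an error of at most $CN_w(x)\varepsilon^{3/2}$. Since $\|p_vN_w\|_1\le C$, formula (10) becomes
$$B(v,w)=\frac1{\sigma_2}\int_D(1+v'^2)\,p_v\,p_w\,(w-v)_+\,dx+O(\varepsilon^{3/2}).\tag{13}$$
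Both (12) and (13) also hold with $v$ and $w$ exchanged.

**The sum.** By (9) and (13), $\int_S\sigma|\nabla\theta|^2\le C\varepsilon$. In particular
$$\int_{\Omega(v)\cap\Omega(w)}|q_v-q_w|^2\le C\varepsilon.$$
Let $\ell=\min\{d,\sqrt\varepsilon\}$. If $0<\min\{v(x),w(x)\}-z<\ell$, then $(x,z)\in\Omega(v)\cap\Omega(w)$, and (12) gives
$$|p_v(x)-p_w(x)|\le|q_v(x,z)-q_w(x,z)|+\big(N_v(x)+N_w(x)\big)\sqrt{\varepsilon+\ell}.$$
Square this, average over these $z$, and integrate over $x$. The result is
$$\|p_v-p_w\|_2^2\le C\big(\varepsilon/\ell+\varepsilon+\ell\big)\le C\sqrt\varepsilon.\tag{14}$$
With (3) and (8), this proves the first assertion.

**The difference.** By (14), replacing $p_w$ by $p_v$ in (13) causes an error $O(\varepsilon^{5/4})$. Thus
$$B(v,w)=2\big(g(v),(w-v)_+\big)+O(\varepsilon^{5/4}).$$
Exchange $v$ and $w$, and use the first assertion to replace $g(w)$ by $g(v)$:
$$B(w,v)=2\big(g(v),(v-w)_+\big)+O(\varepsilon^{5/4}).$$
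Subtracting and using (9) proves the second assertion. ∎

## 5. Proof of the Theorem

By Lemma 1, we can fix $M$ with $\{v\in K:E(v)\le E(u_0)\}\subset K_M$. On the compact space $K_M$, the functional $E_m$ is lower semicontinuous. By Lemma 3 and (8), $E_e:K_M\to\mathbb R$ and $g:K_M\to L^1(D)$ are continuous.

**The scheme.** Let $\delta>0$. Starting from $u_0$, choose inductively $u_n$ to minimize
$$F_n(v)=\frac1{2\delta}\|v-u_{n-1}\|_2^2+E(v)\qquad\text{over }v\in K.$$
Suppose that $E(u_{n-1})\le E(u_0)$. Then every $v$ with $F_n(v)\le F_n(u_{n-1})$ lies in $K_M$. So a minimizer $u_n\in K_M$ exists, and
$$\frac1{2\delta}\|u_n-u_{n-1}\|_2^2+E(u_n)\le E(u_{n-1}).\tag{15}$$
In particular $E(u_n)\le E(u_0)$, and the induction continues.

Given $w\in K$, we have $F_n(u_n+s(w-u_n))-F_n(u_n)\ge0$ for $0<s\le1$. Divide by $s$ and let $s\to0$. The convexity of $E_m$ and Lemma 3, applied in some $K_{M'}$ containing $u_n$ and $w$, give
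$$\Big(\frac{u_n-u_{n-1}}\delta+g(u_n),\,w-u_n\Big)+E_m(w)-E_m(u_n)\ge0.\tag{16}$$

Let $u^\delta(t)=u_n$ for $(n-1)\delta<t\le n\delta$, and let $\hat u^\delta$ be the piecewise affine function with $\hat u^\delta(n\delta)=u_n$. Both take values in $K_M$. Summing (15) gives
$$\frac12\int_0^t\|\partial_t\hat u^\delta\|_2^2\,ds+E(u^\delta(t))\le E(u_0)\qquad(t>0).\tag{17}$$

**Compactness.** Since $E$ is bounded below, (17) bounds $\partial_t\hat u^\delta$ in $L^2(0,\infty;L^2(D))$. Hence
$$\|\hat u^\delta(t)-\hat u^\delta(s)\|_2\le C|t-s|^{1/2},\qquad\|u^\delta(t)-\hat u^\delta(t)\|_2\le C\delta^{1/2}.$$
By the Arzelà–Ascoli theorem and weak compactness, there are a sequence $\delta\to0$ and a function $u\in C([0,\infty);K_M)$ with $u(0)=u_0$ such that
$$\hat u^\delta(t),\ u^\delta(t)\to u(t)\ \text{ in }K_M\ \text{ for every }t>0,\qquad\partial_t\hat u^\delta\rightharpoonup\partial_tu\ \text{ in }L^2(0,\infty;L^2(D)).$$

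In particular $u$ is continuous into $C^1(\bar D)$. Moreover $u$ and $g(u)$ are bounded and weakly continuous, hence measurable, in $H_0^2(D)$ and $L^2(D)$ respectively. This gives the stated regularity of $u$ and $\zeta$. The identity in (i) is the definition of $\zeta$, integrated in time. Lower semicontinuity in (17) gives (iii).

**The variational inequality.** Fix $w\in K$ and $0\le t_1<t_2<\infty$. By (16),
$$\int_{t_1}^{t_2}\Big[\big(\partial_t\hat u^\delta+g(u^\delta),\,w-u^\delta\big)+E_m(w)\Big]dt\ \ge\ \int_{t_1}^{t_2}E_m(u^\delta)\,dt.$$
By dominated convergence, $u^\delta\to u$ strongly in $L^2(t_1,t_2;L^2(D))$. Also $(g(u^\delta),w-u^\delta)\to(g(u),w-u)$ pointwise and boundedly in $t$. So the left side converges to the corresponding expression for $u$. On the right side we use Fatou's lemma and the lower semicontinuity of $E_m$. Since $t_1$ and $t_2$ are arbitrary,
$$\big(\partial_tu+g(u),\,w-u\big)+E_m(w)-E_m(u)\ge0\qquad\text{for a.e. }t.\tag{18}$$

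Apply this to a countable $H^2$-dense subset of $K$. By continuity in $w$, there is a single null set of times outside which (18) holds for all $w\in K$. At any such time, replace $w$ by $u+s(w-u)$, divide by $s$, and let $s\downarrow0$. We obtain
$$\langle\partial_tu+g(u)+E_m'(u),\,w-u\rangle\ge0\qquad\text{for all }w\in K,$$
which is (ii). ∎
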